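# DIFFUSION-LIMITED AGGREGATION ON A TREE NEAR THE PHASE TRANSITION

Claude

*Autonomous unpublished manuscript*

**Summary**

A subtree of the $d$-ary tree is grown by giving each boundary vertex of generation $n$ the weight $\alpha^{-n}$. For $\alpha<1$, Barlow, Pemantle and Perkins proved a strong law and a central limit theorem for its height, with implicitly defined constants $\mu_0$ and $\sigma^2$. They conjectured that $(1-\alpha)\log\mu_0^{-1}$ has a positive finite limit as $\alpha\uparrow1$. We prove this conjecture, identify the limit, and determine both $\mu_0$ and $\sigma^2$ up to a factor $1+o(1)$. We also find the limit law of the explosion time in the associated first-passage percolation.

*Key words:* diffusion-limited aggregation, trees, first-passage percolation, travelling waves, pantograph equation.

## 1. Introduction

Fix $d\ge2$ and $\alpha\in(0,1)$. Let $A_1$ consist of the root of the regular $d$-ary tree. Obtain $A_{n+1}$ from $A_n$ by adding one adjacent vertex $x$, chosen with probability proportional to $\alpha^{-|x|}$. Write $h(A_n)$ for the height of $A_n$. The main theorem of Barlow, Pemantle and Perkins (1997), cited below as [BPP], gives constants $\mu_0\in(0,1)$ and $\sigma^2>0$ with
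$$n^{-1}h(A_n)\to\mu_0\ \text{ a.s.},\qquad n^{-1/2}(h(A_n)-n\mu_0)\Rightarrow N(0,\sigma^2).$$
At $\alpha=1$ the height is only logarithmic. Concerning this transition, [BPP] prove $\mu_0\ge C^{-1}e^{-C/(1-\alpha)}$ and conjecture, in their (1.1), that
$$0<\lim_{\alpha\uparrow1}(1-\alpha)\log\mu_0^{-1}<\infty. \tag{1.1}$$

**Notation.** Write $\alpha=e^{-\varepsilon}$. Let $c\in(0,1)$ solve $dce^{1-c}=1$, and put $\theta=c^{-1}-1$. Then $\theta>d-1$, and
$$(1+\theta)c=1,\qquad de^{cs}\ge1+s\ \text{ with equality only at }s=\theta. \tag{1.2}$$
Let $-a_1=-2.338\ldots$ be the largest zero of the Airy function, and set
$$\kappa_1=c\theta-\int_{d-1}^{\theta}\log\Big(\frac{1+s}{d}\Big)\frac{ds}{s},\qquad \beta=\Big(\frac{(1-c)^2}{2}\Big)^{1/3},\qquad \kappa_2=a_1\beta .$$
By (1.2), $\kappa_1\ge c(d-1)>0$. For $d=2$, $\kappa_1\approx0.3406$ and $\kappa_2\approx1.556$.

Our main result is the following.

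**Theorem 1.1 (Sharp constants in the Strong Law and CLT).** *There is a constant $\kappa_0=\kappa_0(d)\in(0,\infty)$, given in (1.5), such that as $\alpha\uparrow1$,*

(a) $\quad\mu_0\sim\kappa_0\,\varepsilon^{-5/6}\exp\big(-\kappa_1\varepsilon^{-1}-\kappa_2\varepsilon^{-1/3}\big)$,

(b) $\quad\sigma^2\sim2\mu_0/\varepsilon$.

*In particular (1.1) holds, and the limit is $\kappa_1$.*

The constant $\kappa_0$ comes from a travelling wave. We shall see that exactly one distribution function $\bar F$ on $\mathbb R$ satisfies, with $\bar G=1-(1-\bar F)^d$ and $\bar R=d\bar F-\bar G\geq 0$,
$$\bar F(x)+\bar F'(x)=\bar G(x+c), \tag{1.3}$$
$$\int_{\mathbb R}(x-c-\theta^{-1})\,e^{-\theta x}\bar R(x)\,dx=0. \tag{1.4}$$
In terms of this function,
$$\kappa_0=\omega\,\sqrt{2\pi(d-1)c}\;\theta\beta^{-2}\,\mathrm{Ai}'(-a_1)\,e^{(4-c)/6},\qquad \omega=\int_{\mathbb R}e^{\theta(c-x)}\bar R(x)\,dx. \tag{1.5}$$

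The wave also arises in first-passage percolation. Let $\{U_x\}$ be independent mean one exponentials, and put $T(x)=\sum_{y\le x}\alpha^{|y|}U_y$ and $N(t)=\#\{x:T(x)\le t\}$. Let $T=\inf\{t:N(t)=\infty\}$ be the explosion time. As in [BPP, §2], we take $A_n$ to be the first $n$ vertices reached, so that $A_\infty=\bigcup_n A_n=\{x:T(x)<T\}$. Theorem 8.2 of [BPP] states that $\varepsilon T\to c$ a.s. We sharpen this to a limit law.

**Theorem 1.2.** *As $\alpha\uparrow1$, the distribution function of*
$$T-\frac c\varepsilon-\frac{\kappa_2}{\theta}\,\varepsilon^{-1/3}+\frac{4-c}{6\theta}$$
*converges to $\bar F$.*

For $\alpha\ge1$ the model was studied by Pittel (1984), Devroye (1986), Aldous and Shields (1988), and Dean and Majumdar (2006). For $\alpha<1$, the equation for the law of $T$ and its relatives appear in Athreya (1985) and Dascaliuc et al. (2024). Lichev et al. (2026) treat a related depth-weighted recursive tree. We know of no earlier progress on (1.1) or on the asymptotics of $\sigma^2$.

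The Airy term in Theorem 1.2 has the form found for time-inhomogeneous branching systems by Maillard and Zeitouni (2016), Mallein (2015), and Nolen, Roquejoffre and Ryzhik (2015). We do not use their results. Our method has several antecedents. Locating a front by a zero of a linearized solution goes back to Brunet and Derrida (1997). Integral identities for fronts are used by Berestycki, Brunet and Derrida (2018). Theta functions were applied to the pantograph equation by Zhang (2012).

Section 2 gives an exact formula for $\mu_0$, valid for every $\alpha<1$, in terms of a linear delay equation. Section 3 derives bounds on the law of $T$ from log-concavity. Section 4 analyses the delay equation with its coefficient frozen. Theorems 1.1(a) and 1.2 are proved in Section 5, and Theorem 1.1(b) in Section 6.

Constants $C$ depend only on $d$ and may change from line to line. The symbols $O$ and $o$ refer to $\varepsilon\downarrow0$ and may depend on parameters which have been fixed. From Section 3 on, $\varepsilon$ is assumed to be sufficiently small. We write $\pi(g)$ for $\int g\,d\pi$.

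## 2. A Formula for the Growth Rate

**Notation.** Let $F$ be the distribution function of $T$, and put
$$H=1-F,\quad f=F',\quad G=1-H^d,\quad V=dH^{d-1},\quad R=dF-G,$$
$$\rho=f'/f,\qquad k=-V'/V=(d-1)f/H.$$
Thus $G'=Vf$. (Our $G$ is called $F$ in [BPP, §5].)

The time $T$ has the law of $U+\alpha\min_{i\le d}T_i$, where $U$ is a mean one exponential and the $T_i$ are independent copies of $T$. Hence
$$F(t)+f(t)=G(t/\alpha),\qquad f(t)=\int_0^{t/\alpha}e^{\alpha u-t}G'(u)\,du. \tag{2.1}$$
So $f$ is smooth on $\mathbb R$ and vanishes on $(-\infty,0]$. It is positive on $(0,\infty)$ by [BPP, §5], and there
$$1+\rho(t)=\alpha^{-1}V(t/\alpha)f(t/\alpha)/f(t)>0. \tag{2.2}$$
Define a Markov kernel on $(0,\infty)$ by
$$Pg(t)=\frac1{f(t)}\int_0^{t/\alpha}e^{\alpha u-t}G'(u)g(u)\,du .$$
It preserves monotonicity of $g$. Let $\Lambda$ be the distribution function with density proportional to $e^{\alpha u}G'(u)$. By (2.1),
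$$\Lambda(t/\alpha)=\exp\Big(-\int_t^\infty(1+\rho)\Big). \tag{2.3}$$
Finally, put
$$M(t)=\mathbb E(N(t);T>t),\qquad M_2(t)=\mathbb E(N(t)^2;T>t),\qquad \zeta=(d-1)M/H.$$

Besides $\varepsilon T\to c$, we use the following results of [BPP].

**(B1)** (Theorems 5.1 and 5.2, and the construction before Lemma 5.4.) The Markov chain $(W_n)$ with kernel $P$ and initial distribution function $G$ is stochastically non-increasing. It converges weakly to a stationary law $\pi$ on $(0,\infty)$. There is an order-preserving Markovian coupling of two copies of the chain in which, when the lower copy is at $w$, they merge at the next step with probability at least $\Lambda(w/\alpha)$.

**(B2)** (Corollary 3.2 and Theorem 4.6.) The function $\zeta$ is non-decreasing. For each $\alpha$, the function $M_2/H$ is bounded.

**(B3)** (Theorem 6.4.) We have $n^{-1}\#\{x\in A_\infty:|x|\le n\}\to\mu_0^{-1}$ a.s. By (6.11) and Theorems 2.5 and 4.6 of [BPP], this sequence is bounded in $L^2$, so the means converge too.

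**(B4)** (Theorem 6.2, Example 6.3 and Corollary 6.5.) For bounded $g$ put
$$\Gamma(g)=\operatorname{Var}g(W_0)+2\sum_{j\ge1}\operatorname{Cov}(g(W_0),g(W_j)),$$
computed for the stationary chain. Then
$$\mu_0^{-1}=1+\pi(\zeta),\qquad \frac{\sigma^2}{\mu_0^3}=(d-1)\pi(M_2/H)-\frac{\pi(\zeta^2)}{d-1}+\Gamma(\zeta). \tag{2.4}$$

**Theorem 2.1.** *Let $\alpha\in(0,1)$, and let $\psi$ be the solution on $[0,\infty)$ of*
$$\psi(t)-\psi'(t)=V(t)\psi(\alpha t),\qquad\psi(0)=1. \tag{2.5}$$
*Then $\psi$ is positive and non-increasing, and $\pi(du)=\mu_0^{-1}\psi(\alpha u)G'(u)\,du$. In particular,*
$$\mu_0=\int_0^\infty\psi(\alpha u)G'(u)\,du. \tag{2.6}$$

*Proof.* Let $p_n(t)\,dt=\sum_{|x|=n}\mathbb P(T(x)\in dt,\ x\in A_\infty)$, so that $p_0(t)=e^{-t}$. A vertex other than the root is in $A_\infty$ exactly when it is reached before any of the $d$ subtrees of the root explodes. Therefore
$$p_{n+1}(t)=\int_0^{t/\alpha}e^{\alpha u-t}V(u)p_n(u)\,du .$$
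Put $g_0(t)=e^{-t}/f(t)$, which is continuous and decreasing by (2.1). Then $p_n=fP^ng_0$, and
$$\mathbb E\,\#\{x\in A_\infty:|x|=n+1\}=\int_0^\infty Vp_n=\mathbb E\,g_0(W_n).$$
By (B1) and monotone convergence the right side increases to $\pi(g_0)$. Thus (B3) gives $\pi(g_0)=\mu_0^{-1}$.

Define $\psi(s)=\mu_0\int_s^\infty e^{s-t}f(t)^{-1}\pi(dt)$, so that $\psi(0)=1$. The equation $\pi=\pi P$ says that $\pi$ has density $\mu_0^{-1}\psi(\alpha u)G'(u)$. Differentiating the definition of $\psi$ now gives (2.5), which has a unique solution by Gronwall's inequality. If $\psi$ had a first zero $s$, then $\pi$ would have no mass beyond $s$ and yet a positive density on $(s,s/\alpha)$. So $\psi>0$.

The same computation shows that $W_n$ has density $\psi_n(\alpha u)G'(u)$, where $\psi_0=1$ and
$$\psi_{n+1}(s)=\mathbb E\big(e^{s}g_0(W_n);W_n>s\big)=\int_0^\infty e^{-r}V(s+r)\psi_n(\alpha(s+r))\,dr .$$
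By induction each $\psi_n$ is non-increasing. By weak convergence $\psi_n(s)\to\psi(s)/\mu_0$ for $s>0$, so $\psi$ is non-increasing. ∎

## 3. Some Log-Concavity Lemmas

Let $m$ be the median of $T$, so that $\varepsilon m\to c$.

**Lemma 3.1.** (a) *The density $f$ is log-concave. Hence $\rho$ is non-increasing and $k$ is non-decreasing.*

(b) *We have $f\le H$ and $f(m)\ge1/4$. Also*
$$F(t)+f(t)+k(t)\le Ce^{-(m-t)/2}\quad(t\le m),\qquad H(t)\le Ce^{m-t}\quad(t\ge m).$$

(c) *We have $\int_m^\infty(1+\rho)\le C$ and $k'\ge\frac12k(1+\rho)$.*

*Proof.* (a) The time to reach generation $n+1$ has the law of $U$ plus $\alpha$ times the minimum of $d$ independent copies of the time to reach generation $n$. Both operations preserve log-concavity of densities. By the analogue of (2.1), these densities converge pointwise to $f$.

(b) By (2.1), $f(t)=H(t)-H(t/\alpha)^d$. So $1-H\le f/H\le1$ on $[0,\infty)$, and $f(m)\ge1/4$. The functions $F$ and $H$ are log-concave, so $F(t)\le e^{-(m-t)/2}$ for $t\le m$ and $H(t)\le e^{-(t-m)/2}$ for $t\ge m$. The bounds on $f$ and $k$ follow from $f(t)\le dF(t/\alpha)$. Integrating $(\log H)'\le-1+H$ gives the bound on $H$.

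(c) By (b), $e^tf(t)\le Ce^mf(m)$ for $t\ge m$, which is the first assertion. Since $f/H$ is non-decreasing, (2.2) gives
$$1+\rho(t)\ge dH(t/\alpha)^d/H(t)=d\,(1-f(t)/H(t)).$$
Thus $k'/k=\rho+f/H\ge(1-1/d)(1+\rho)$. ∎

**Lemma 3.2.** (a) *We have $\rho\le C$ on $[m/2+1,\infty)$.*

(b) *If $t=t(\varepsilon)$ satisfies $\varepsilon t\to c$ and $m-t\to\infty$, then $\rho(t)\to\theta$.*

(c) *For each $\eta>0$ there is a $K$ such that $\rho\ge\theta-\eta$ on $(0,m-K]$.*

*Proof.* By Lemma 3.1 there is a constant $K_0$ with $f(m-K_0)<f(m)$. Hence $\rho>0$ on $(0,m-K_0]$.

(a) Take $t=m/2$ and $\ell=t/\alpha-t$, so that $\ell\to c/2$. Restricting the integral in (2.1) to $[t+\ell/2,t+\ell]$ gives $f(t)\ge f(t+\ell/2)/C$. By log-concavity, $\rho(t+\ell/2)\le C$.

(b) For such $t$ we have $V(t/\alpha)\to d$ and $t/\alpha-t\to c$. Also $\rho$ is bounded and non-increasing on $[t,t/\alpha]$. So (2.2) gives
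$$\rho(t)-\rho(t/\alpha)\ge de^{c\rho(t/\alpha)}-1-\rho(t/\alpha)-o(1).$$
The same holds at $t\alpha^{-j}$ for each fixed $j\in\mathbb Z$. Suppose $\rho(t)\le\theta-\eta$ along a sequence. By (1.2), $\rho$ then falls by a fixed positive amount at each step $j=0,1,2,\ldots$. This is impossible, since $0<\rho\le C$ at these points. If $\rho(t)\ge\theta+\eta$, use the steps $j=-1,-2,\ldots$ instead.

(c) Otherwise there are $K_n\to\infty$ and $\varepsilon_n\le K_n^{-2}$ with $\rho(m-K_n)<\theta-\eta$, contrary to (b). ∎

Integrating (c) gives $f\ge(\theta-\eta)F$ on $(0,m-K]$. With $\eta=\theta/4$ it also gives, for $t\le m-K$ and $x\ge0$,
$$f(t-x)\le e^{-3\theta x/4}f(t),\qquad F(t-x)\le e^{-3\theta x/4}F(t). \tag{3.1}$$

## 4. The Pantograph Equation

Well to the left of $m$, the coefficient $V$ in (2.5) is close to $d$. We therefore study
$$\Psi(t)-\Psi'(t)=d\,\Psi(\alpha t),\qquad\Psi(0)=1. \tag{4.1}$$

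**Notation.** Let $(z)_\infty=\prod_{j\ge0}(1-z\alpha^j)$. Let $(z)_n=\prod_{j=0}^{n-1}(1-z\alpha^j)$ and $(z)_{-n}=\prod_{j=1}^n(1-z\alpha^{-j})^{-1}$ for $n\ge0$. Then $\Psi(t)=\sum_{n\ge0}(d)_nt^n/n!$. Put $q(x)=-xe^{-\theta x}$.

**Proposition 4.1.** *The function $\Psi$ has a first positive zero $t_0$. With $D=-\Psi'(t_0)$, the following hold.*

(a) *We have*
$$t_0=\frac c\varepsilon+\frac{\kappa_2}\theta\varepsilon^{-1/3}-\frac{4-c}{6\theta}+O(\varepsilon^{1/3}),$$
$$D\sim\sqrt{2\pi(d-1)c}\;\theta\beta^{-2}\mathrm{Ai}'(-a_1)\,e^{(4-c)/6}\,\varepsilon^{1/6}\exp\big(-\kappa_1\varepsilon^{-1}-\kappa_2\varepsilon^{-1/3}\big).$$

(b) *We have $\Psi(t_0+x)/D\to q(x)$ locally uniformly, and $\Psi(t_0-x)\le CDxe^{\theta x}$ for $0\le x\le t_0$.*

(c) *For each $\eta>0$ there is a $K$ such that $-\Psi'\le(\theta+\eta)\Psi$ on $[0,t_0-K]$.*

*Proof.* We first show that
$$\Psi>0\quad\text{and}\quad-\Psi'<\theta\Psi\quad\text{on }[0,c/\varepsilon]. \tag{4.2}$$
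At $0$ this holds because $d-1<\theta$. Suppose $t\le c/\varepsilon$ is the first point where $-\Psi'=\theta\Psi$. Then $e^{\theta s}\Psi(s)$ increases on $[0,t]$, and $(1-\alpha)t<c$. So $d\Psi(\alpha t)<de^{c\theta}\Psi(t)=(1+\theta)\Psi(t)$, which contradicts (4.1).

Next we find an integral for $\Psi$. Ramanujan's ${}_1\psi_1$ sum with lower parameter $0$, and Jacobi's triple product (Gasper and Rahman (2004), §§5.2 and 1.6), give for $\operatorname{Re}v>0$
$$\sum_{n\in\mathbb Z}(d)_n(-e^{-v})^n=\frac{\sum_{n\in\mathbb Z}\alpha^{n(n-1)/2}d^ne^{-nv}}{(\alpha/d)_\infty(-e^{-v})_\infty}.$$
By Poisson summation the numerator equals
$$\sqrt{2\pi/\varepsilon}\,\sum_{j\in\mathbb Z}\exp\big((v+2\pi ij-\log d-\varepsilon/2)^2/2\varepsilon\big).$$
Multiply the identity by $\exp(-te^v)$ and average over one period of $\varphi=\operatorname{Im}v$. The left side becomes $\Psi(t)$. On the right, the sum over $j$ extends the integral to the whole vertical line, so
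$$\Psi(t)=\frac1{\sqrt{2\pi\varepsilon}}\int_{-\infty}^\infty\frac{\exp\big((v-\log d-\varepsilon/2)^2/2\varepsilon-te^v\big)}{(\alpha/d)_\infty(-e^{-v})_\infty}\,d\varphi. \tag{4.3}$$

We have $\log(z)_\infty=-\sum_{j\ge1}z^j/(j(1-\alpha^j))$, and $(1-e^{-x})^{-1}=x^{-1}+\frac12+O(x)$ uniformly in $x>0$. Hence, uniformly on compact subsets of the unit disc,
$$\log(z)_\infty=-\varepsilon^{-1}\mathrm{Li}_2(z)+\tfrac12\log(1-z)+O(\varepsilon).$$
Also $(\alpha/d)_\infty=(1/d)_\infty/(1-1/d)$. So for $\operatorname{Re}v$ near $v_0=\log\theta>0$, the integrand in (4.3) is
$$a(v)\exp\big(S(v)/\varepsilon-(t-c/\varepsilon)e^v\big)(1+O(\varepsilon)),$$
where the error does not depend on $t$, and
$$a(v)=(d-1)^{1/2}e^{-v/2}(1+e^{-v})^{-1/2},$$
$$S(v)=\tfrac12(v-\log d)^2+\mathrm{Li}_2(-e^{-v})+\mathrm{Li}_2(1/d)-ce^v.$$

For real $v$ we have $S'(v)=\log((1+e^v)/d)-ce^v$. Landen's identity $\mathrm{Li}_2(z)+\mathrm{Li}_2(\frac z{z-1})=-\frac12\log^2(1-z)$ at $z=1/d$ gives $S(\log(d-1))=-c(d-1)$. Therefore, at $v_0$,
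$$S=-\kappa_1,\quad S'=S''=0,\quad S'''=-2\beta^3,\quad S''''=-2\beta^3(1+2c),$$
$$a=\sqrt{(d-1)c},\qquad a'/a=-(1-c)/2.$$

Put $\delta=\varepsilon^{1/3}$, and integrate along $v=v_0+\delta z$, where $z=-1+is$ and $s\in\mathbb R$. On this line $|e^v|=r:=\theta e^{-\delta}$, and
$$\operatorname{Re}S''(v)=\operatorname{Re}\frac1{1+e^{-v}}-c\operatorname{Re}e^v\ge\frac r{1+r}-cr\ge\delta/C .$$
Integrating twice in the vertical direction gives
$$\operatorname{Re}(S(v)+\kappa_1)/\varepsilon\le C-s^2/C. \tag{4.4}$$
Define $\Phi$ by
$$\Psi\Big(\frac c\varepsilon+\frac y\delta\Big)=\delta\sqrt{\frac{(d-1)c}{2\pi\varepsilon}}\;e^{-\kappa_1/\varepsilon-\theta y/\delta}\,\Phi(y). \tag{4.5}$$
Then
$$\Phi(y)=\int_{\mathbb R}\frac{a(v)}{a(v_0)}\exp\Big(\frac{S(v)+\kappa_1}\varepsilon+\theta y\,\frac{1-e^{\delta z}}\delta\Big)(1+O(\varepsilon))\,ds .$$

Let $y_0=\kappa_2/\theta$. Since $\operatorname{Re}(1-e^{\delta z})>0$ and $|1-e^{\delta z}|\le\delta|z|$, (4.4) shows that the integrand and its $y$-derivative are at most $Ce^{-s^2/C}$ for all $y\le y_0+1$. In particular,
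$$|\Phi'|\le C\quad\text{on }(-\infty,y_0+1]. \tag{4.6}$$

Let $I_j(y)=\int_{\mathbb R}z^j\exp(-\beta^3z^3/3-\theta yz)\,ds$, so that $I_0(y)=(2\pi/\beta)\mathrm{Ai}(-\theta y/\beta)$. Use Taylor's formula on $|s|\le\delta^{-1/4}$ and the Gaussian bound elsewhere. Uniformly on $[0,y_0+1]$, this gives $\Phi'\to I_0'$ and
$$\Phi=I_0-\delta\Big(\frac{\beta^3(1+2c)}{12}I_4+\frac{\theta y}2I_2+\frac{1-c}2I_1\Big)+O(\delta^2).$$

The function $I_0$ is positive on $[0,y_0)$, and has a simple zero at $y_0$ with $I_0'(y_0)=-2\pi\theta\beta^{-2}\mathrm{Ai}'(-a_1)$. Integration by parts gives $jI_{j-1}=\beta^3I_{j+2}+\theta yI_j$. So at $y_0$ we have $I_2=0$ and $\beta^3I_4=2I_1$, and the bracket above equals $(4-c)I_1/6$. Since $I_0'=-\theta I_1$, the first positive zero of $\Phi$ is
$$y_\varepsilon=y_0-\delta\,\frac{4-c}{6\theta}+O(\delta^2).$$
With (4.2) and (4.5) this proves (a).

Part (b) follows from (4.6), the convergence of $\Phi'$, and the identity
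$$\Psi(t_0+x)/D=e^{-\theta x}\,\Phi(y_\varepsilon+\delta x)\big/\big(\delta|\Phi'(y_\varepsilon)|\big).$$
For (c), note that $\Phi(y)\ge(y_\varepsilon-y)/C$ on $[0,y_\varepsilon]$. So on $[c/\varepsilon,t_0-K]$ we have $-\Psi'/\Psi=\theta-\delta\Phi'/\Phi\le\theta+C/K$. The remaining range is covered by (4.2). ∎

## 5. The Explosion Time and the Growth Rate

We connect $\Psi$ to the law of $T$ by two exact identities. By (2.1) and (4.1),
$$\frac d{dt}\Big[\Psi(t)f(t)-\int_t^{t/\alpha}\Psi(\alpha u)G'(u)\,du\Big]=-\Psi(\alpha t)R'(t),$$
$$\frac d{dt}\Big[\Psi(t)F(t)-\alpha\int_t^{t/\alpha}\Psi(\alpha u)G(u)\,du\Big]=-\Psi(\alpha t)\big(R(t)+(1-\alpha)G(t)\big).$$
Put $I=\int_0^{t_0}\Psi(\alpha u)G(u)\,du$. Integrating over $[0,t_0]$ gives
$$\int_0^{t_0}\Psi(\alpha u)R'(u)\,du=\int_{t_0}^{t_0/\alpha}\Psi(\alpha u)G'(u)\,du, \tag{5.1}$$
$$(1-\alpha)I=\alpha\int_{t_0}^{t_0/\alpha}\Psi(\alpha u)G(u)\,du-\int_0^{t_0}\Psi(\alpha u)R(u)\,du. \tag{5.2}$$
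The first identity will locate the law of $T$, and the second will evaluate (2.6).

Note that $0\le R\le d^2F^2$ and $0\le R'=(d-V)f\le d^2Ff$. Put $p(x)=q(x-c)$. Since $(1-\alpha)t_0\to c$, Proposition 4.1(b) gives
$$\Psi(\alpha(t_0+x))/D\to p(x)\ \text{ locally uniformly},\qquad 0\le\Psi(\alpha(t_0+x))/D\le C(1+|x|)e^{-\theta x}, \tag{5.3}$$
the bounds holding for $0\le t_0+x\le t_0/\alpha$.

**Lemma 5.1.** $|m-t_0|\le C$.

*Proof.* Suppose that $m-t_0\to\infty$ along a sequence. By (3.1) and (5.3), the left side of (5.1) is at most $CDf(t_0)F(t_0)$, and $F(t_0)\to0$. The right side is at least $Df(t_0)/C$, because $f$ is increasing and $V\to d$ on $[t_0,t_0/\alpha]$. This is a contradiction.

Suppose instead that $m-t_0\to-\infty$. By Lemma 3.1, $V(t_0-1)\to0$ and $f(t_0-1)<f(m)$, so $f$ is decreasing on $[t_0-1,\infty)$. The right side of (5.1) is then $o(Df(t_0))$. On the left the integrand is non-negative, and $[t_0-1,t_0]$ alone contributes at least $Df(t_0)/C$. This is again a contradiction. ∎

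We use the following case of Theorem 1.1 of Alsmeyer, Biggins and Meiners (2012). Let $X_1,\ldots,X_d$ be positive random variables, not necessarily independent, whose logarithms are non-lattice. Suppose that $\mathbb E\sum X_i^\theta=1<\mathbb E\sum X_i^s$ for $0\le s<\theta$. Then the survival functions of $(0,\infty)$-valued variables which solve $\phi(t)=\mathbb E\prod\phi(tX_i)$ agree up to a rescaling of $t$.

Take every $X_i$ equal to $e^{c-U}$, and $\phi(e^x)=1-\bar F(x)$. Then $\mathbb E\sum X_i^s=de^{cs}/(1+s)$, and (1.2) verifies the hypothesis. So a distribution function solving (1.3) is unique up to translation.

**Proposition 5.2.** *Exactly one distribution function $\bar F$ satisfies (1.3) and (1.4), and $0<\omega<\infty$. Moreover $F(t_0+\cdot)\to\bar F$, and $I\sim\omega D/(\theta\varepsilon)$.*

*Proof.* By Lemmas 3.1 and 5.1, the functions $F(t_0+\cdot)$ are tight and $1$-Lipschitz. Let $\bar F$ be a subsequential limit. By (2.1) the densities converge locally uniformly, and $\bar F$ solves (1.3).

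By (3.1), $R(t_0+x)$ and $R'(t_0+x)$ are at most $Ce^{3\theta x/2}$ for $x\le0$. Hence the integrals in (1.4) and (1.5) converge, and $\omega>0$. By (5.3), dominated convergence applies to (5.1) and (5.2). It gives
$$\int_{-\infty}^0p\bar R'=\int_0^cp\bar G',\qquad \frac{(1-\alpha)I}D\to\int_0^cp\bar G-\int_{-\infty}^0p\bar R .$$

By (1.2), $q-q'=d\cdot p$. It follows that
$$q\bar F'-\int_x^{x+c}p\bar G'\qquad\text{and}\qquad q\bar F-\int_x^{x+c}p\bar G$$
have derivatives $-p\bar R'$ and $-p\bar R$. Both functions vanish at $+\infty$, and $q(0)=0$. So $\int_0^cp\bar G'=-\int_0^\infty p\bar R'$ and $\int_0^cp\bar G=-\int_0^\infty p\bar R$. Therefore
$$\int_{\mathbb R}p'\bar R=-\int_{\mathbb R}p\bar R'=0,\qquad \frac{(1-\alpha)I}D\to-\int_{\mathbb R}p\bar R .$$

The first relation is (1.4). It prescribes the mean of the density proportional to $e^{-\theta x}\bar R(x)$, and so it holds for only one translate. Thus all subsequential limits coincide. Finally $-\theta p=e^{\theta(c-x)}+p'$, so $-\int p\bar R=\omega/\theta$. ∎

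Theorem 1.2 follows from Propositions 4.1(a) and 5.2. For Theorem 1.1(a) it remains to compare $\psi$ with $\Psi$.

**Lemma 5.3.** *The ratio $r=\psi/\Psi$ is non-decreasing on $[0,t_0)$. For each $\eta>0$ there is a $K$ such that $1\le r\le1+\eta$ on $[0,t_0-K]$.*

*Proof.* Let $b(t)=d\Psi(\alpha t)/\Psi(t)=1-\Psi'(t)/\Psi(t)$, which is positive. By (2.5) and (4.1),
$$r'(t)=b(t)\int_{\alpha t}^tr'+b(t)\big(1-V(t)/d\big)r(\alpha t).$$
This is a Volterra equation for $r'$ with non-negative kernel and source, so $r'\ge0$.

Put $s=t_0-K$ and $Q=\sup_{t\le s}e^{(t_0-t)/2}r'(t)$. By Lemmas 3.1 and 5.1, $1-V(t)/d\le Ce^{-(t_0-t)/2}$. Hence
$$Q\le\Big(\sup_{[0,s]}b\Big)\Big(Q\int_0^{(1-\alpha)t_0}e^{-u/2}\,du+Cr(s)\Big).$$
Now $(1+\theta)\int_0^ce^{-u/2}\,du<(1+\theta)c=1$. So by Proposition 4.1(c), the coefficient of $Q$ on the right is at most $1-1/C$ for all large $K$. Therefore $Q\le Cr(s)$, and $r(s)-1\le Ce^{-K/2}r(s)$. ∎

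*Proof of Theorem 1.1(a).* Fix a small $\eta>0$, take $K$ large, and put $s=t_0-K$ and $J=\int_0^s\Psi(\alpha u)G'(u)\,du$. By Lemma 5.3 and (5.3), $\psi(\alpha s)=O(D)$. Since $\psi$ is non-increasing, (2.6) gives
$$J\le\mu_0\le(1+\eta)J+O(D).$$
Integrating by parts and using Proposition 4.1(c),
$$J\le(\theta+\eta)I+O(D).$$
On $(0,s]$ we have $V\ge(1-\eta)d$ and $f\ge(\theta-\eta)F$. Since $G\le dF$, it follows that $G'\ge(1-\eta)(\theta-\eta)G$ there. Hence
$$J\ge(1-\eta)(\theta-\eta)I-O(D).$$
Proposition 5.2 shows that $D=o(I)$. As $\eta$ is arbitrary,
$$\mu_0\sim\theta I\sim\omega D/\varepsilon. \tag{5.4}$$
Now apply Proposition 4.1(a). ∎

## 6. The Variance

We shall show that $\zeta$ may be replaced in (2.4) by a constant multiple of $k$. The terms which depend on the shape of the wave then cancel.

In this section $(W_j)$ is stationary. Since $P$ preserves monotonicity, non-decreasing functions of $W_0$ and $W_j$ have non-negative covariance.

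**Notation.** Put $\lambda(u)=-\frac d{du}\log\psi(\alpha u)\ge0$.

By Proposition 4.1(c), Lemma 5.3 and (5.4), for each $\eta>0$ there is a $K$ with
$$\lambda\le\theta+\eta\ \text{ on }(0,t_0-K],\qquad\psi(\alpha(t_0-K))=O(\varepsilon\mu_0). \tag{6.1}$$
Integrate by parts in (2.1) and use $G''=(\rho-k)G'$. This gives the basic identity
$$P(\rho-k)=\alpha\rho. \tag{6.2}$$
Here $0\le k\le d-1$. Also $\pi(|\rho|)<\infty$, since $\psi\le1$ and $f'$ is integrable.

For each $\eta>0$ there is a constant $C_\eta$ such that
$$\rho\ge\theta-\eta-C_\eta k\quad\text{on }(0,\infty). \tag{6.3}$$
On $(0,m-K]$ this is Lemma 3.2(c). On the remaining range $\rho>-1$, and $k\ge f(m-K)\ge e^{-CK}/4$ by Lemma 3.2(a).

**Lemma 6.1.** *We have $\pi(\rho)\to\theta$, $\pi(\lambda)\to\theta$ and $\pi(k)\sim\theta\varepsilon$. Moreover*
$$\pi(\lambda k)=2\pi(k\rho)-\frac{d-2}{d-1}\pi(k^2), \tag{6.4}$$
*and each term in (6.4) is $O(\varepsilon)$.*

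*Proof.* By (6.2), $\pi(k)=(1-\alpha)\pi(\rho)$. The density of $\pi$ has logarithmic derivative $\rho-k-\lambda$. So integration by parts gives
$$\pi(\lambda)=\pi(\rho-k)=\alpha\pi(\rho),\qquad\pi(\lambda k)=\pi(k'+k\rho-k^2).$$
Since $k'=k\rho+k^2/(d-1)$, we obtain (6.4).

By (6.1) and $G'\le d$,
$$\pi(\lambda)\le\theta+\eta+d\mu_0^{-1}\psi(\alpha(t_0-K))=\theta+\eta+O(\varepsilon).$$
Thus $\limsup\pi(\rho)\le\theta$ and $\pi(k)=O(\varepsilon)$. Now (6.3) gives $\liminf\pi(\rho)\ge\theta$. Finally $-\pi(k)\le\pi(k\rho)\le\pi(k)\pi(\rho)$, because $\rho>-1$ and because $k$ and $\rho$ are monotone in opposite directions. ∎

**Lemma 6.2.** $\Gamma(k)=\pi(k^2)-2\pi(k\rho)+2\theta^2\varepsilon+o(\varepsilon)$.

*Proof.* Put $\gamma_j=\operatorname{Cov}(k(W_0),k(W_j))$ and $b_j=-\operatorname{Cov}(k(W_0),\rho(W_j))$. Both are non-negative, and (6.2) gives
$$\gamma_{j+1}=\alpha b_j-b_{j+1}.$$
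Thus $b_j$ is non-increasing and $\sum_{i>j}\gamma_i\le b_j$. Also $b_0=\pi(k)\pi(\rho)-\pi(k\rho)=O(\varepsilon)$.

We may therefore choose $1\le j\le\varepsilon^{-1/2}$ with $\gamma_j=O(\varepsilon^{3/2})$. By (6.3),
$$b_j\le\pi(k)\big(\pi(\rho)-\theta+\eta\big)+C_\eta\big(\gamma_j+\pi(k)^2\big).$$
As $\eta$ is arbitrary, $b_j=o(\varepsilon)$. Hence
$$\sum_{i\ge1}\gamma_i=b_0-b_j-(1-\alpha)\sum_{i<j}b_i+\sum_{i>j}\gamma_i=b_0+o(\varepsilon).$$
Now use $\Gamma(k)=\pi(k^2)-\pi(k)^2+2\sum_{i\ge1}\gamma_i$ and Lemma 6.1. ∎

The next bound is crude. It will be applied only to very small functions.

**Lemma 6.3.** *There is an $A=A(d)$ such that $\Gamma(g)\le C\varepsilon^{-A}\sup g^2$ for all bounded $g$.*

*Proof.* Start two copies of the chain independently with law $\pi$, and couple them as in (B1). Let $\tau$ be the merging time. Then $|\operatorname{Cov}(g(W_0),g(W_j))|\le2\,\mathbb P(\tau>j)\sup g^2$, so it suffices to bound $\mathbb E\tau$.

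Let $t_2=m-4\log(1/\varepsilon)$. For $w\le t_2$, Lemmas 3.1 and 3.2 give $Pk(w)\le k(w/\alpha)\le C\varepsilon^2$ and $\rho(w)\ge\theta/2$. For $w>t_2$, (2.3) and Lemmas 3.1(c) and 3.2(a) give $\Lambda(w/\alpha)\ge\varepsilon^{A_0}$, with $A_0=A_0(d)$.

Let $Z_n$ be the lower copy. Put $B=(d+1)\varepsilon^{-A_0}$ and
$$Y_n=(1+\rho(Z_n)+B)\,1(\tau>n)\ge0.$$
On $\{\tau>n,\ Z_n=w\}$, (6.2) shows that the conditional mean of $Y_{n+1}-Y_n$ is at most
$$Pk(w)-(1-\alpha)\rho(w)-B\Lambda(w/\alpha).$$
In both ranges of $w$ this is at most $-\varepsilon/C$. Since $\mathbb EY_0\le B+2\pi(1+\rho)$, we get $\mathbb E\tau\le C\varepsilon^{-A_0-1}$. ∎

**Notation.** Fix $L=A+10$ and put $t_1=m-L\log(1/\varepsilon)$. Let $\xi=M/f$, so that $\zeta=k\xi$.

**Lemma 6.4.** *The function $\xi$ decreases to a limit $\xi_*>0$, and $\pi(\xi)\le C\varepsilon^{-2}\mu_0^{-1}$. Uniformly on $[t_1,\infty)$,*
$$\xi=(1+o(1))\xi_*,\qquad\zeta'=(1+o(1))\xi_*k'.$$

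*Proof.* Conditioning on the passage time of the root gives
$$M(t)+M'(t)=(H^d+VM)(t/\alpha),\qquad M(0)=0. \tag{6.5}$$
Equivalently, $\xi=\alpha P(\xi+H/(df))$. The same computation, applied one generation at a time, gives
$$\xi=\sum_{n\ge1}\alpha^nP^n\big(H/(df)\big).$$
Thus $\xi$ is non-increasing. Its limit is positive, because $\xi\ge\zeta/(d-1)$ and $\zeta$ is positive and non-decreasing. Also
$$\pi(\xi)=\frac\alpha{(1-\alpha)\mu_0}\int_0^\infty\psi(\alpha u)H(u)^d\,du\le\frac{\mathbb ET}{(1-\alpha)\mu_0}\le\frac1{(1-\alpha)^2\mu_0}.$$

Let $y=-\xi'/\xi\ge0$ and $Y(t)=\varepsilon+\int_t^\infty y$. By (6.5) and (2.2),
$$y(t)\le(1+\rho(t))\Big(1-\frac{\alpha\xi(t/\alpha)}{\xi(t)}\Big)\le(1+\rho(t))\Big(\varepsilon+\int_t^{t/\alpha}y\Big). \tag{6.6}$$
In particular $-Y'\le(1+\rho)Y$, and Lemma 3.1(c) gives $Y(m)\le C\varepsilon$.

On $[t_1,m]$ we have $\rho\le\theta+o(1)$ by Lemma 3.2(b), and $t/\alpha-t=c+o(1)$. Put $Q=\sup_{[t_1,m]}e^{-(m-t)/2L}y(t)$. Then (6.6) yields
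$$Q\le(1+\theta+o(1))\Big(C\varepsilon+Q\int_0^{c+o(1)}e^{-u/2L}\,du\Big).$$
Since $(1+\theta)c=1$, the coefficient of $Q$ is bounded away from $1$. So $Q=O(\varepsilon)$, and $Y(t_1)=O(\varepsilon^{1/2})$. This proves the estimate for $\xi$.

On $[t_1,\infty)$, (6.6) and Lemma 3.1(c) now give $ky\le k(1+\rho)Y(t_1)=o(1)k'$. Since $\zeta'=\xi(k'-ky)$, the proof is complete. ∎

*Proof of Theorem 1.1(b).* By Lemmas 3.1 and 6.4 and the monotonicity of $\zeta$,
$$\zeta+\xi_*k=O(\xi_*\varepsilon^{L/2})\quad\text{on }(0,t_1]. \tag{6.7}$$
Together with Lemmas 6.1 and 6.4 this gives $\pi(\zeta)\sim\theta\varepsilon\xi_*$. So by (2.4),
$$\xi_*\sim(\theta\varepsilon\mu_0)^{-1}, \tag{6.8}$$
which exceeds every power of $1/\varepsilon$. In the same way,
$$\pi(\zeta^2)=\xi_*^2\big(\pi(k^2)+o(\varepsilon)\big). \tag{6.9}$$

Next consider $\Gamma(\zeta)$. For bounded $g$ we have $\Gamma(g)=\lim n^{-1}\operatorname{Var}\sum_{j<n}g(W_j)$, so $\Gamma^{1/2}$ is a seminorm. We use a comparison due to Newman (1980): if $g+\tilde g$ and $g-\tilde g$ are non-decreasing, then $\Gamma(\tilde g)\le\Gamma(g)$. To see this, add the two non-negative covariances of $(g\pm\tilde g)(W_0)$ with $(g\mp\tilde g)(W_j)$.

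Write $\zeta-\xi_*k=g_1+g_2$, where $g_2(t)=(\zeta-\xi_*k)(t\wedge t_1)$. By (6.7) and Lemma 6.3, $\Gamma(g_2)=o(\xi_*^2\varepsilon)$. By Lemma 6.4, $|g_1'|\le o(1)\xi_*k'$. Since $\Gamma(k)=O(\varepsilon)$, the comparison gives $\Gamma(g_1)=o(\xi_*^2\varepsilon)$. Hence
$$\Gamma(\zeta)=\xi_*^2\big(\Gamma(k)+o(\varepsilon)\big). \tag{6.10}$$

It remains to treat $M_2$. Conditioning at the root gives $M_2(0)=0$ and
$$M_2(t)+M_2'(t)=(VM_2+E)(t/\alpha),\qquad E=H^d+2VM+d(d-1)H^{d-2}M^2.$$
The bounded function $\chi=-\psi'$ satisfies $\chi(t)-\chi'(t)=k(t)V(t)\psi(\alpha t)+\alpha V(t)\chi(\alpha t)$. Multiply the equation for $M_2$ by $\chi$ and integrate by parts. The boundary terms vanish by (B2), and the terms containing $VM_2\chi$ cancel. We are left with
$$\int_0^\infty(kVM_2)(u)\,\psi(\alpha u)\,du=\int_0^\infty E(u)\lambda(u)\psi(\alpha u)\,du .$$
Divide by $\mu_0$ and use $\int_0^\infty\lambda(u)\psi(\alpha u)\,du\le1$. This gives
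$$(d-1)\pi(M_2/H)=\pi(\lambda k\xi^2)+2\pi(\lambda\xi)+O(\mu_0^{-1}).$$

Split the integrals at $t_1$, and use (6.1) and (6.7) on $(0,t_1]$. By Lemma 6.4 and (6.8),
$$\pi(\lambda\xi)\le C\pi(\xi)+2\xi_*\pi(\lambda)=O(\xi_*/\varepsilon).$$
The interval $(0,t_1]$ contributes $O(\xi_*\varepsilon^{L/2}\pi(\xi))=O(\xi_*^2\varepsilon^{L/2-1})$ to $\pi(\lambda k\xi^2)$, and $O(\varepsilon^{L/2})$ to $\pi(\lambda k)$. Therefore
$$(d-1)\pi(M_2/H)=\xi_*^2\big(\pi(\lambda k)+o(\varepsilon)\big). \tag{6.11}$$

Substitute (6.9)–(6.11) into (2.4), and apply (6.4) and Lemma 6.2:
$$\frac{\sigma^2}{\mu_0^3\,\xi_*^2}=\pi(\lambda k)-\frac{\pi(k^2)}{d-1}+\Gamma(k)+o(\varepsilon)=2\theta^2\varepsilon+o(\varepsilon).$$
By (6.8), $\sigma^2\sim2\mu_0/\varepsilon$. ∎

## 7. Some Concluding Remarks

The constants $\kappa_1$ and $\kappa_2$ are explicit. The prefactor $\kappa_0$ involves the integral $\omega$ of the travelling wave, for which we have no closed form. The relation $\sigma^2\sim2\mu_0/\varepsilon$ involves neither the wave nor $d$.

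In Theorem 1.1 we let $n\to\infty$ before $\alpha\uparrow1$. By part (b), the relative fluctuations of $h(A_n)$ in that regime have size $(2/(\varepsilon n\mu_0))^{1/2}$. This suggests that the strong law sets in once the height $n\mu_0$ is large compared with $1/\varepsilon$. We have not proved such a statement for $\alpha$ varying with $n$.
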